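\documentclass[11pt]{amsart}

\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Polarization optimality of equally spaced hyperplanes]{Polarization optimality of equally spaced hyperplanes in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v_1,\ldots,v_n$ be unit vectors in $\R^d$ and let $s\ge 2$. We prove that the minimum over the unit sphere of
\begin{equation*}
\sum_{j=1}^n |\ip{x}{v_j}|^{-s}
\end{equation*}
is largest when the $v_j$ span equally spaced lines in a plane and, if $s>2$, only then. This was known for $d=2$ (Hardin, Kendall and Saff), for $s=2$ (the strong polarization inequality) and in the limit $s=\infty$ (Fejes T\'oth's zone conjecture). One point of the sphere serves for all exponents at once, namely any minimum point of the potential with $s=2$.
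\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $n,d\ge2$, and let $\s^{d-1}$ be the unit sphere of $\R^d$. A list $\omega_n=(v_1,\ldots,v_n)$ of unit vectors, with repetitions allowed, determines $n$ hyperplanes $v_j^\perp$, and $|\ip{x}{v_j}|$ is the distance from $x$ to the $j$th of them. Given a continuous non-decreasing function $\phi:[1,\infty)\to\R$, extended to $\infty$ by its limit, define the {\em potential} and the {\em polarization} of $\omega_n$ by
\begin{equation}
U^\phi(\omega_n;x):=\sum_{j=1}^n\phi\big(\ip{x}{v_j}^{-2}\big),\qquad
M^\phi(\omega_n):=\min_{x\in\s^{d-1}}U^\phi(\omega_n;x).
\end{equation}
The polarization problem asks for the {\em Chebyshev constant}
\begin{equation}
M^\phi_{n,d}:=\sup_{\omega_n\in(\s^{d-1})^n}M^\phi(\omega_n)
\end{equation}
and for the configurations that attain it. For $\phi(y)=y^{s/2}$, $s>0$, we obtain the Riesz potential $\sum_j|\ip{x}{v_j}|^{-s}$, and we then write $U^s$, $M^s$ and $M^s_{n,d}$.

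Call $\omega_n$ a {\em regular fan} if the lines $\R v_j$ lie in one plane and divide it into $2n$ equal angles. Put
\begin{equation}
\delta:=\frac{\pi}{2n},\qquad \theta_k^*:=(2k-1)\delta\qquad(k=1,2,\ldots).
\end{equation}
If $\phi$ is convex, then on the unit circle of that plane the potential of a regular fan is convex and symmetric between consecutive hyperplanes. Leaving the plane can only increase it. Hence the polarization of a regular fan is $\sum_{k=1}^n\phi(\csc^2\theta_k^*)$.

Regular fans are known to be optimal in three situations. For $d=2$, doubling all angles turns our problem into the polarization problem for points on a circle. There the case $s=2$ is due to Ambrus, Ball and Erd\'elyi \cite{A,ABE}, the case $s=4$ to Erd\'elyi and Saff \cite{ES}, and the general convex case to Hardin, Kendall and Saff \cite{HKS}. For $s=2$ and arbitrary $d$, the equality $M^2_{n,d}=n^2$ is the {\em strong polarization conjecture} of Ball and Frenkel (see \cite{A}), which motivated the work on the circle. It was proved in 2026 by Mart\'inez and Ortega-Moreno \cite{MO1}, who also showed that the extremal configurations are exactly the reflection arrangements \cite{MO2}; for weighted versions and other proofs see \cite{GOP,OG,A2,A3}. Finally, the limit $s\to\infty$ asks for a unit vector $x$ with $|\ip{x}{v_j}|\ge\sin\delta$ for all $j$. This is Fejes T\'oth's {\em zone conjecture} \cite{FT}, proved by Jiang and Polyanskii \cite{JP} and again in \cite{O,Z}. The last two results give the bounds $n^s$ and $n\csc^s\delta$ for $M^s_{n,d}$ when $s\geq 2$. As far as we know, no sharp bound has been available for $2<s<\infty$ and $d\ge3$.

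Our main theorem supplies one, and it identifies a single point at which all of these inequalities hold. Section~2 contains the proof.

\begin{theorem}\label{main}
Let $\omega_n\in(\s^{d-1})^n$, and let $u$ be any point of $\s^{d-1}$ at which $U^2(\omega_n;\cdot)$ is smallest. Then $|\ip{u}{v_j}|\ge\sin\delta$ for all $j$, and
\begin{equation}\label{mainineq}
U^\phi(\omega_n;u)\le\sum_{k=1}^n\phi(\csc^2\theta_k^*)
\end{equation}
for every function $\phi$ of either of the following two types:
\begin{itemize}
\item[(a)] $\phi\in C^2[1,\infty)$, and $\phi$, $\phi'$, $\phi''$ are non-decreasing;
\item[(b)] $\phi(y)=\int_{[0,\infty)}\frac{y^2}{1+cy}\,d\lambda(c)$, where $\lambda$ is a positive measure with $\int(1+c)^{-1}d\lambda(c)<\infty$.
\end{itemize}
In particular, regular fans attain $M^\phi_{n,d}$. If $\phi''>0$ on $(1,\infty)$, then equality in \eqref{mainineq} holds only for regular fans, and no other configuration attains $M^\phi_{n,d}$.
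\end{theorem}

The function $y^{s/2}$ is of type (a) for $s=2$ and for $s\ge4$. For $2<s<4$ it is of type (b), with $d\lambda$ a constant multiple of $c^{1-s/2}\,dc$. This gives the following.

\begin{corollary}\label{riesz}
Let $s\ge2$. For any unit vectors $v_1,\ldots,v_n\in\R^d$,
\begin{equation}
\min_{x\in\s^{d-1}}\sum_{j=1}^n\frac1{|\ip{x}{v_j}|^s}\le\sum_{k=1}^n\csc^s\frac{(2k-1)\pi}{2n}=M^s_{n,d}.
\end{equation}
For $s>2$, equality holds if and only if $(v_1,\ldots,v_n)$ is a regular fan.
\end{corollary}

Thus for $s\ge2$ the Chebyshev constant does not depend on the dimension, and it is $2^s$ times the constant of the circle studied in \cite{ABE,HKS}. The formulas recorded there show that, for every $d\ge 2$,
$$
M^4_{n,d}=\frac{n^4+2n^2}{3},\qquad M^6_{n,d}=\frac{2n^6+5n^4+8n^2}{15},
$$
and that $M^s_{n,d}\sim2(2^s-1)\zeta(s)(n/\pi)^s$ as $n\to\infty$, for each $s\ge 2$.

For $0<s\le2$, H\"older's inequality and the case $s=2$ give $M^s_{n,d}\le n^{1+s/2}$, and orthonormal systems attain this bound. The problem is therefore solved for all exponents when $d\ge n$, and so in infinite-dimensional real Hilbert space.

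\begin{corollary}\label{all}
If $d\ge n$, then
$$
M^s_{n,d}=\begin{cases} n^{1+s/2}, & 0<s\le2,\\[1mm] \sum_{k=1}^n\csc^s\theta_k^*, & s\ge2.\end{cases}
$$
\end{corollary}

If $s<2$ and $d\ge n\ge3$, a regular fan is strictly worse than an orthonormal system. So the range of exponents in Corollary~\ref{riesz} cannot be enlarged, and the theorem of \cite{HKS} does not carry over to higher dimensions for all convex functions of the geodesic distance. We do not know whether \eqref{mainineq} holds for every non-decreasing convex $\phi$, nor the value of $M^s_{n,d}$ for $0<s<2$ and $3\le d<n$.

The proof starts from the averaging identity behind the strong polarization inequality (Lemma~\ref{average}), which is taken from the papers cited above. That identity does not apply directly to $s>2$: two hyperplanes at a small angle $\alpha$ bound a chamber with weight of order $\alpha^2$ and potential of order $\alpha^{-s}$. We apply it instead to a one-parameter family of linear images of $\omega_n$. The result is a Riccati inequality for the distances from $u$ to the hyperplanes, which settles type (b). For type (a) we also restrict $U^2$ to a well-chosen great circle through $u$. The restriction is studied with two classical tools, the Pr\"ufer substitution and the domination principle of potential theory.

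\section{Proof of Theorem~\ref{main}}

Fix $\omega_n$ and $u$ as in the theorem, and put $m:=M^2(\omega_n)$. After changing signs and reordering, we may write
$$
\ip{u}{v_j}=\sin\theta_j,\qquad 0<\theta_1\le\cdots\le\theta_n\le\pi/2,\qquad y_j:=\csc^2\theta_j,
$$
so that $\sum_jy_j=m$. The method of the first lemma is that of \cite{MO1}; the weighted form is in \cite{OG,MO2} (see also \cite{GOP}). We include the short proof.

\begin{lemma}[\cite{MO1,OG,MO2}]\label{average}
Let $a_1,\ldots,a_n$ be linearly independent unit vectors, let $\ell_j(x):=\ip{x}{a_j}$, and let $p_1,\ldots,p_n>0$ have sum $1$. There is a random unit vector $x$, taking finitely many values, at none of which any $\ell_j$ vanishes, such that
$$
\E\,[x/\ell_j(x)]=a_j,\qquad \E\,[\ell_j(x)^{-2}]=1/p_j\qquad(1\le j\le n).
$$
\end{lemma}

\begin{proof}
We work in the span of the $a_j$, with dual basis $a_j^*$. On each of the $2^n$ chambers cut out by the $\ell_j$, the function $\Psi(x):=|x|^2/2-\sum_jp_j\log|\ell_j(x)|$ is strictly convex and tends to $\infty$ at the boundary and at infinity. It therefore has exactly one critical point there. This point satisfies
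\begin{equation}\label{crit}
x=\sum_kp_ka_k/\ell_k(x),
\end{equation}
and hence $|x|=1$. These $2^n$ points solve the quadratic system $\ell_j(x)\ip{x}{a_j^*}=p_j$, $1\le j\le n$. At each of them the gradient of the $j$th equation is $\ell_j(x)\nabla^2\Psi(x)a_j^*$, so the Jacobian $J$ is a fixed non-zero multiple of $\ell_1\cdots\ell_n\det\nabla^2\Psi$. The quadratic forms $\ell_j(x)\ip{x}{a_j^*}$ have no common complex zero other than $0$, since the principal minors of the Gram matrix of the $a_j$ are non-zero. By B\'ezout's theorem there are no further complex solutions.

The Euler--Jacobi theorem \cite[p.~671]{GH} states that if $n$ quadratic equations in $n$ variables have exactly $2^n$ solutions, all simple, then the sum of $P/J$ over the solutions vanishes for every polynomial $P$ of degree less than $n$. Give the critical points probabilities proportional to $1/\det\nabla^2\Psi$. The choice $P=\prod_{i\ne j,k}\ell_i$ shows that $\E[1/(\ell_j\ell_k)]=0$ for $j\ne k$. By \eqref{crit}, $\E[x/\ell_j]=p_j\E[\ell_j^{-2}]\,a_j$. Taking the inner product with $a_j$ gives $p_j\E[\ell_j^{-2}]=1$.
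\end{proof}

For $H\ge0$ define
\begin{equation}\label{Adef}
A(H):=\sum_{j=1}^n\frac{\sinh H\cosh H}{\sin^2\theta_j+\sinh^2H}=\sum_{j=1}^n\sum_{l\in\Z}\frac{H}{H^2+(\theta_j+l\pi)^2}.
\end{equation}
The two expressions agree by the partial fraction expansion of the cotangent.

\begin{lemma}\label{riccati}
For all $H>0$ we have $A'(H)+A(H)^2\ge m$.
\end{lemma}

\begin{proof}
The proof will not use that $u$ is a minimum point, so we may assume that the $v_j$ are linearly independent. Indeed, replace $v_j$ by $v_j\cos\alpha+e_j\sin\alpha$, where $e_1,\ldots,e_n$ are orthonormal and orthogonal to $\R^d$, and keep $u$ fixed. As $\alpha\to0$, the left side converges, and by compactness the lower limit of the polarizations is at least $m$.

Let $\tau:=\tanh H$, and let $S$ be the symmetric linear map that fixes $u$ and multiplies $u^\perp$ by $\tau$. Put
$$
\rho_j^2:=|Sv_j|^2=\sin^2\theta_j+\tau^2\cos^2\theta_j,\qquad a_j:=\frac{Sv_j}{\rho_j},\qquad b_j:=\ip{u}{a_j}=\frac{\sin\theta_j}{\rho_j}.
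$$
Then $A=\sum_j\tau/\rho_j^2$. Apply Lemma~\ref{average} with $p_j:=\tau/(A\rho_j^2)$, and write $x_0:=\ip{x}{u}$. Evaluating $U^2$ at $Sx/|Sx|$ gives
\begin{equation}\label{image}
m\le\sum_j\frac{\tau^2+(1-\tau^2)x_0^2}{\rho_j^2\,\ell_j^2}.
\end{equation}
The Cauchy--Schwarz inequality in $a_j^\perp$ gives $(x_0-b_j\ell_j)^2\le(1-b_j^2)(1-\ell_j^2)$, that is, $x_0^2\le1-b_j^2+2b_jx_0\ell_j-\ell_j^2$. Hence
$$
\E[x_0^2/\ell_j^2]\le(1-b_j^2)/p_j+2b_j^2-1.
$$
Now take expectations in \eqref{image} and use $\tau^2+(1-\tau^2)(1-b_j^2)=\tau^2/\rho_j^2$. We obtain
$$
m\le\sum_j\frac{\tau^2}{\rho_j^4p_j}+(1-\tau^2)\sum_j\frac{2b_j^2-1}{\rho_j^2}=A^2+(1-\tau^2)\frac{dA}{d\tau}=A^2+A'(H).\qedhere
$$
\end{proof}

Letting $H\to\infty$, we recover the strong polarization inequality $m\le n^2$. Next put $A_1(H):=A(H)+(n^2-m)H$ and $A_*(H):=n\tanh nH$. Then $A_1'+A_1^2\ge n^2=A_*'+A_*^2$, so the function
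\begin{equation}\label{monot}
(A_1-A_*)(H)\exp\int_0^H(A_1+A_*)
\end{equation}
is non-decreasing. It vanishes at $H=0$, and therefore
\begin{equation}\label{tanh}
A(H)+(n^2-m)H\ge n\tanh nH\qquad(H\ge0).
\end{equation}

Logarithmic differentiation of $\cosh^2nH=\prod_{k=1}^n(1+\sinh^2H\csc^2\theta_k^*)$ shows that $A_*$ is given by \eqref{Adef} with $\theta_k^*$ in place of $\theta_j$. In particular $\sum_{k=1}^n\csc^2\theta_k^*=n^2$. With $c:=\sinh^2H$ we have
$$
\frac{A(H)}{\sinh H\cosh H}=m-c\sum_j\frac{y_j^2}{1+cy_j},
$$
and similarly for $A_*$. Since $H\le\sinh H\cosh H$, it follows from \eqref{tanh} that
\begin{equation}\label{typeb}
\sum_{j=1}^n\frac{y_j^2}{1+cy_j}\le\sum_{k=1}^n\frac{\csc^4\theta_k^*}{1+c\csc^2\theta_k^*}\qquad(c\ge0).
\end{equation}
For $c=0$ the right side is $(n^4+2n^2)/3$, as the Taylor expansion of $A_*$ shows. If equality holds in \eqref{typeb} for some $c=\sinh^2H_0>0$, then $m=n^2$ and \eqref{monot} vanishes on $[0,H_0]$. In that case equality also holds for $c=0$.

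We need one more consequence of \eqref{tanh}, namely $m-A(H)/H\le n^2-A_*(H)/H$. Expand the left side by the second formula in \eqref{Adef}, discard the positive terms with $l\ne0$, and take $H=\sqrt3\,\delta$. With $Z_j:=\delta^2/\theta_j^2$, this yields
\begin{equation}\label{flat}
\sum_{j=1}^n\frac{Z_j^2}{1+3Z_j}\le\frac13\Big(\frac{\pi^2}4-\frac{\pi}{2\sqrt3}\tanh\frac{\sqrt3\,\pi}2\Big)<0.5228.
\end{equation}

We turn to the great circles through $u$. Write $v_j=(u-w_j)\sin\theta_j$ with $w_j\perp u$, so that $|w_j|^2=y_j-1$. For a unit vector $e\perp u$, define $t_j\in(-\pi/2,\pi/2]$ by $\cot t_j=\ip{w_j}{e}$, and set
$$
\bar y_j:=\csc^2t_j,\qquad \kappa_j:=y_j/\bar y_j\ge1,\qquad \eta_j:=y_j-\bar y_j,\qquad \eta:=\sum_j\eta_j.
$$
Thus $\eta_j=|w_j^\perp|^2$, where $w_j^\perp$ is the component of $w_j$ orthogonal to $e$. Along the great circle in the direction $e$, the potential is
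\begin{equation}\label{Fdef}
F(z):=U^2(\omega_n;u\cos z+e\sin z)=\sum_j\kappa_j\csc^2(t_j-z),
\end{equation}
and $F\ge m=F(0)$ on $\R$. Since $F'(0)=0$ for every $e$, we have
\begin{equation}\label{balance}
\sum_jy_jw_j=0.
\end{equation}
Let $(-t_-,t_+)$ be the largest interval containing $0$ and no pole of $F$.

\begin{lemma}\label{gap}
For every $e$ we have $t_\pm\ge\delta$ and
\begin{equation}\label{gapineq}
t_++t_-\ge2\delta+\frac{\pi\eta}{4n^3}.
\end{equation}
If $t_+=\delta$, then $\omega_n$ is a regular fan.
\end{lemma}

\begin{proof}
Let $h(z):=\sum_j\kappa_j(\cot(t_j-z)-\cot t_j)$, so that $h'=F$. The imaginary part of $h(z)$ has the sign of that of $z$. Hence the zeros of $h$ are real, and they are simple because $F\ge m$. Consider the $\pi$-periodic meromorphic function
$$
R:=\frac{m+h^2-h'}{h}.
$$
It is bounded as $\operatorname{Im}z\to\pm\infty$, and $R(0)=0$ because $h'(0)=m$ and $h''(0)=0$. At a zero $p$ of $h$, its principal part is $r_p/(p-z)$ with $r_p=1-m/F(p)\ge0$. At a pole $p$ of $h$, its principal part is $r_p/(p-z)$ with
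$$
r_p=\sum_{t_j\equiv p}\kappa_j-1\ge\sum_{t_j\equiv p}(\kappa_j-1),
$$
where the congruences are modulo $\pi$. By Liouville's theorem, $R(z)=\sum_pr_p(\cot(p-z)-\cot p)$, summed over the zeros and poles $p\not\equiv0$ of $h$ in one period. None of these lies in $(-t_-,t_+)$, so $R$ is non-decreasing on that interval. For $0<z<\min(t_+,t_-)$, the convexity of $\csc^2$ gives
\begin{equation}\label{Rodd}
R(z)-R(-z)\ge2z\sum_pr_p\csc^2p\ge2z\sum_j(\kappa_j-1)\bar y_j=2z\eta.
\end{equation}

Put $\psi:=\arctan(h/\sqrt m)$. On $(0,t_+)$ this function increases from $0$ to $\pi/2$, and
$$
\psi'=\sqrt m-\tfrac12R\sin2\psi\le\sqrt m\le n.
$$
Hence $t_+\ge\delta$, and on this interval $z\ge\psi/n$ and $dz\ge d\psi/n$. It follows that
\begin{equation}\label{prufer}
nt_+-\frac\pi2\ge\sqrt m\,t_+-\frac\pi2=\frac12\int_0^{t_+}R\sin2\psi\,dz\ge\frac1{2n}\int_0^{\pi/2}R\Big(\frac\psi n\Big)\sin2\psi\,d\psi.
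\end{equation}
The same holds for $t_-$, with $-R(-\psi/n)$ in place of $R(\psi/n)$. Adding the two inequalities, and using \eqref{Rodd} and $\int_0^{\pi/2}\psi\sin2\psi\,d\psi=\pi/4$, we obtain \eqref{gapineq}.

If $t_+=\delta$, then \eqref{prufer} forces $m=n^2$ and $R\equiv0$, so $h(z)=n\tan nz$. Comparing poles and residues, we see that the $t_j$ are congruent to $\theta_1^*,\ldots,\theta_n^*$ in some order, and that every $\kappa_j$ equals $1$. Then every $v_j$ lies in the plane spanned by $u$ and $e$, and $\omega_n$ is a regular fan.
\end{proof}

By Lemma~\ref{gap}, $|t_j|\ge\delta$ for every $j$ and every $e$. If $w_1\ne0$, the choice $e=w_1/|w_1|$ makes $t_1=\theta_1$; otherwise $\theta_1=\pi/2$. Consequently,
\begin{equation}\label{zone}
\theta_1\ge\delta,\quad\text{with equality only if $\omega_n$ is a regular fan.}
\end{equation}

The last lemma compares the weighted points $t_j$ with equally spaced points. For a function $f$ on $(0,\infty)$, write $f^*:=2\sum_{k\ge1}f(\theta_k^*)$.

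\begin{lemma}\label{compare}
Let $\Xi:(0,\infty)\to[0,\infty)$ be bounded, non-increasing, and zero on $[\pi/2,\infty)$, and let $f(t):=\int_t^\infty(r-t)\,\Xi(r)r^{-4}\,dr$. Then, for every $e$,
$$
\sum_{j=1}^n\kappa_jf(|t_j|)\le f^*.
$$
\end{lemma}

\begin{proof}
Define the even kernels
$$
K_f(z):=-\sum_{k\ge1}f'(|z|+\theta_k^*),\qquad K(z):=2\sum_{k\ge1}(|z|+\theta_k^*)^{-3}.
$$
For $|t|\ge\delta$, the sums telescope on integration, giving
\begin{equation}\label{telescope}
\int_{t-\delta}^{t+\delta}K_f=f(|t|),\qquad\int_{t-\delta}^{t+\delta}K=t^{-2}.
\end{equation}
Moreover, $\int_\R K_f=f^*$ and $\int_\R K=n^2$. Let $I_{j,l}$ be the open interval of length $2\delta$ centered at $t_j+l\pi$, where $l\in\Z$, and let $\Omega$ be the union of these intervals. Put
$$
\mu:=\sum_{j,l}\kappa_j\mathbf 1_{I_{j,l}}-\frac m{n^2},\qquad g:=K*\mu.
$$
The function $g$ is continuous and periodic. On $\Omega$ we have $\mu\ge0$. Off $\Omega$ we have $g=F-m\ge0$, by \eqref{Fdef} and \eqref{telescope}. Also $0\notin\Omega$ by Lemma~\ref{gap}, so $g(0)=0$. By \eqref{telescope} and $m\le n^2$, it suffices to prove that $\int K_f\,\mu\le0$.

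We first invert convolution with $K$. Since $K(z)=\int_0^\infty\exp(-t|z|)\,t^2(2\sinh\delta t)^{-1}dt$, the Fourier transform of $K$ is $\Sigma(\xi^2)$, where
$$
\Sigma(\zeta):=\int_0^\infty\frac{t^3}{\sinh\delta t}\,\frac{dt}{t^2+\zeta}.
$$
This is a Stieltjes function. The reciprocal of a non-zero Stieltjes function is a complete Bernstein function \cite[Theorem 7.3]{SSV}, which means that
$$
\frac1{\Sigma(\zeta)}=c_0+c_1\zeta+\int_{(0,\infty)}\frac{\zeta}{\zeta+r^2}\,d\sigma(r)
$$
with $c_0,c_1\ge0$ and a positive measure $\sigma$. Here $c_0=1/\Sigma(0)>0$. As $\zeta\to\infty$, the product $\zeta\Sigma(\zeta)$ is a positive constant plus $O(1/\zeta)$, so $c_1>0$ and $\sigma$ is finite. Thus $\Pi(z):=\int\frac r2\exp(-r|z|)\,d\sigma(r)$ is non-negative and integrable. The operator
$$
\LL v(z):=c_0v(z)-c_1v''(z)+\int_\R\big(v(z)-v(z')\big)\Pi(z-z')\,dz'
$$
has symbol $1/\Sigma(\xi^2)$. Hence $\LL K=\varepsilon_0$, the unit mass at $0$, and $\LL g=\mu$ in the sense of distributions.

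Next we show that $g\ge0$ everywhere. Otherwise $g$ has a negative minimum at some $z_0\in\Omega$. Near $z_0$ we have
$$
c_1g''(z)\le c_0g(z)+\int_\R\big(g(z)-g(z')\big)\Pi(z-z')\,dz'.
$$
The right side is continuous and is negative at $z_0$. So $g$ is strictly concave near a minimum point, which is impossible.

For $r>0$ let $K_r:=(K-K(r))_+$. We claim that the finite measure $\LL K_r$ satisfies $\LL K_r\le\varepsilon_0$. On $(-r,r)$ we have $K_r''=K''$, $K_r\le K$, and $K_r(z)-K_r(z')\le K(z)-K(z')$ for all real $z'$. So $\LL K_r\le\LL K$ there. Outside $[-r,r]$ we have $\LL K_r=-\Pi*K_r\le0$, and the convex corners at $\pm r$ contribute negative atoms. This proves the claim. Since $K_r=K*\LL K_r$ and $g\ge0$, we conclude that
\begin{equation}\label{levels}
\int K_r\,\mu=\int g\,d(\LL K_r)\le g(0)=0.
\end{equation}

Finally, for $z>0$ put
$$
\Lambda(z):=\frac{\sum_k\Xi(z+\theta_k^*)\,(z+\theta_k^*)^{-4}}{6\sum_k(z+\theta_k^*)^{-4}},
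$$
so that $K_f'=\Lambda K'$ almost everywhere on $(0,\infty)$. Then $6\Lambda(z)$ is a weighted mean of the non-increasing sequence $\Xi(z+\theta_k^*)$. When $z$ increases, no term of the sequence increases. The weights also shift toward larger $k$, because the ratio of the $(k+1)$st weight to the $k$th increases. Hence $\Lambda$ is non-increasing, and it vanishes for large $z$. Therefore $K_f=\int_{(0,\infty)}K_r\,d(-\Lambda)(r)$, and \eqref{levels} gives $\int K_f\,\mu\le0$.
\end{proof}

We are ready to prove Theorem~\ref{main}. Its first assertion is contained in \eqref{zone}. For $\phi$ of type (b), inequality \eqref{mainineq} follows by integrating \eqref{typeb}. If equality holds and $\lambda\ne0$, then by the remark after \eqref{typeb} equality also holds for the function $y^2$, which is of type (a). It remains to treat type (a).

The affine function $\phi(1)+\phi'(1)(y-1)$ satisfies \eqref{mainineq} because $m\le n^2$. Subtracting it, we may assume that $\phi(1)=\phi'(1)=0$. Let $f(t):=\phi(\csc^2t)$ for $0<t\le\pi/2$, and $f(t):=0$ for $t>\pi/2$. Then \eqref{mainineq} reads $\sum_jf(\theta_j)\le f^*$. Suppose from now on that
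\begin{equation}\label{hyp}
\sum_jf(\theta_j)\ge f^*.
\end{equation}
By \eqref{zone}, it is enough to show that \eqref{hyp} is an equality, and that $\theta_1=\delta$ if $\phi''>0$ on $(1,\infty)$. Since $\theta_j\ge\delta$ and $f$ is non-increasing, this is clear if $n=2$ or if $f(\delta)=0$. So let $n\ge3$ and $f(\delta)>0$; in particular $\delta\le\pi/6$.

We shall use the function $\chi(t):=t^3\cos t/\sin^3t$, for which $(\csc^2t)'=-2\chi(t)/t^3$. It decreases from $1$ to $0$ on $(0,\pi/2]$. Indeed, if $1/t-\cot t=\sum_{k\ge1}\beta_kt^{2k-1}$, then $\beta_k>0$ and $\tan t=\sum_{k\ge1}(4^k-1)\beta_kt^{2k-1}$, so $\chi'/\chi=3(1/t-\cot t)-\tan t<0$. We also note that $\chi(0.54)>0.99$. With $y=\csc^2t$ and $t<\pi/2$, we have
\begin{equation}\label{fsecond}
\begin{split}
f''(t)&=4y^2(y-1)\phi''(y)+(6y^2-4y)\phi'(y)\\
&=\frac{\chi(t)^2}{t^6}\Big[4\phi''(y)+\Big(6-\frac4y\Big)\frac{\phi'(y)}{y-1}\Big].
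\end{split}
\end{equation}
The bracket is non-negative and non-decreasing in $y$. Hence $t^6f''(t)$ is non-increasing on $(0,\infty)$, and so is
$$
t^4f(t)=\int_1^\infty(r-1)r^{-6}\,(tr)^6f''(tr)\,dr.
$$

\medskip\noindent{\em Step 1: two hyperplanes are at distance about $\delta$ from $u$, and the others are more than twice as far.}
We have $Z_j\le1$ and $f(\theta_j)\le Z_j^2f(\delta)$. Since $f^*\ge2f(\delta)$, it follows from \eqref{hyp} that $\sum_jZ_j^2\ge2$. We claim that
\begin{equation}\label{tail}
\sum_{j\ge3}Z_j^2<0.054.
\end{equation}
Otherwise each tail sum $\sum_{j\ge i}Z_j^2$ is at least the corresponding tail sum of the sequence $(1,\,0.946,\,0.054,\,0,\ldots,0)$. The function $G(v):=v/(1+3\sqrt v)$ is increasing and concave. By the weak majorization inequality \cite[4.B.2]{MOA}, we would then have
$$
\sum_jG(Z_j^2)\ge G(1)+G(0.946)+G(0.054)>0.523,
$$
contrary to \eqref{flat}. This proves \eqref{tail}. Thus $Z_1^2+Z_2^2>1.946$ and $Z_2^2>0.946$, and so
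\begin{equation}\label{angles}
\delta\le\theta_1\le\theta_2\le1.014\,\delta,\qquad\theta_3\ge T:=2.07\,\delta.
\end{equation}

Let $y_*:=\csc^2\delta\ge4$ and $Y_j:=y_j/y_*$. Then $Z_j\le Y_j\le1$, so $Y_2\ge0.972$ and $Y_1+Y_2\ge1+\sqrt{0.946}\ge1.972$. Moreover $\sum_jY_j\le n^2\sin^2\delta\le\pi^2/4$, and by \eqref{typeb},
$$
\sum_jY_j^2\le\tfrac13(n^4+2n^2)\sin^4\delta\le\tfrac{33}{16}.
$$
The last inequality is checked directly for $n=3,4$. For $n\ge5$, the estimate $\sin\delta\le\delta\exp(-\delta^2/6)$ bounds the middle expression by $\frac{\pi^4}{48}\exp\frac{2-\pi^2/6}{25}<2.06$. Hence
\begin{equation}\label{Ytail}
\sum_{j\ge3}Y_j\le0.5,\qquad\sum_{j\ge3}Y_j^2\le0.1165.
\end{equation}

\medskip\noindent{\em Step 2: the choice of a great circle.}
By \eqref{balance}, \eqref{Ytail} and the Cauchy--Schwarz inequality,
$$
|y_1w_1+y_2w_2|\le\sum_{j\ge3}y_j^{3/2}<0.25\,y_*^{3/2}.
$$
On the other hand, $|y_1w_1|=y_1\sqrt{y_1-1}>0.8\,y_*^{3/2}$. Therefore $\ip{w_1}{w_2}<0$. Choose
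$$
e:=\frac{w_1-w_2}{|w_1-w_2|}.
$$
Then $t_1>0>t_2$ and $w_1^\perp=w_2^\perp$, so $\eta_1=\eta_2$. Put
$$
\eta':=\sum_{j\ge3}\eta_j,\qquad D:=2y_*-y_1-y_2\ge0.
$$
By \eqref{balance}, $(y_1+y_2)w_1^\perp=-\sum_{j\ge3}y_jw_j^\perp$. Together with \eqref{Ytail}, this gives
\begin{equation}\label{eta1}
\eta_1\le\frac{0.1165}{1.972^2}\,\eta'\le0.03\,\eta'.
\end{equation}
Since $\eta'\le\sum_{j\ge3}y_j\le0.5\,y_*$, we find for $i=1,2$ that $\bar y_i\ge0.957\,y_*$, and hence $\sin|t_i|\le1.023\sin\delta$. The quotient $\sin(1.03\,\delta)/\sin\delta$ decreases with $\delta$ and exceeds $1.027$ at $\delta=\pi/6$. Thus
\begin{equation}\label{trange}
\delta\le|t_i|\le1.03\,\delta<0.54\qquad(i=1,2).
\end{equation}
Now $t_1\ge t_+$ and $|t_2|\ge t_-$. So \eqref{gapineq} and \eqref{trange} give
$$
D+2\eta_1=\sum_{i=1}^2\int_\delta^{|t_i|}\frac{2\chi(t)}{t^3}\,dt\ge\frac{1.98}{(1.03\,\delta)^3}\cdot\frac{\pi\eta}{4n^3}\ge0.367\,(\eta'+2\eta_1).
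$$
By \eqref{eta1}, we conclude that
\begin{equation}\label{Dbound}
D\ge0.32\,\eta'.
\end{equation}

\medskip\noindent{\em Step 3: splitting the potential.}
Let $\Xi(t):=t^4f''(t)$ and $B:=\Xi(T)$; note that $T<\pi/2$. Write $f=f_0+f_1$, where $f_0$ and $f_1$ vanish on $[\pi/2,\infty)$ and
$$
t^4f_0''=\min(\Xi,B),\qquad t^4f_1''=(\Xi-B)_+.
$$
Define $\phi_0$ and $\phi_1$ by $f_i(t)=\phi_i(\csc^2t)$ for $0<t\le\pi/2$. Since $t^2\Xi(t)$ is non-increasing, $f_1$ vanishes on $[T,\infty)$, and $\Xi(t)\ge BT^2/t^2$ for $t\le T$.

We estimate $f_1$ first. For $\delta\le t\le1.014\,\delta$,
$$
\phi_1'(\csc^2t)=\frac{t^3|f_1'(t)|}{2\chi(t)}\ge\frac{Bt^3}2\int_t^T\Big(\frac{T^2}{r^6}-\frac1{r^4}\Big)dr\ge\frac B2\Big(\frac{T^2}{5t^2}-\frac13\Big)\ge\frac B4.
$$
By \eqref{angles}, only $j=1,2$ contribute to $\sum_jf_1(\theta_j)$, while $f_1^*=2\phi_1(y_*)$. Hence
\begin{equation}\label{gain}
\sum_jf_1(\theta_j)\le f_1^*-\tfrac14BD.
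\end{equation}

Lemma~\ref{compare} applies to $f_0$ and gives $\sum_j\kappa_j\phi_0(\bar y_j)\le f_0^*$. We must bound the differences
$$
\Delta_j:=\phi_0(y_j)-\kappa_j\phi_0(\bar y_j).
$$
Since $|f_0'(t)|\le B/(3t^3)$, we have $\phi_0'(\csc^2t)\le B/(6\chi(t))\le0.17\,B$ for $t\le0.54$. As $\kappa_j\ge1$ and $\phi_0\ge0$, it follows from \eqref{trange} and \eqref{eta1} that
\begin{equation}\label{loss12}
\Delta_1+\Delta_2\le0.34\,B\eta_1\le0.0102\,B\eta'.
\end{equation}

Now let $j\ge3$, and put $y_T:=\csc^2T$. Then $\bar y_j\le y_j\le y_T$, and $\phi_0=\phi$ on $[1,y_T]$. The function $\phi(y)/y$ is non-decreasing, and it is convex because
$$
y^3\big(\phi(y)/y\big)''=\phi''(1)+\int_1^yv^2\,d\phi''(v)\ge0.
$$
Therefore
$$
\Delta_j=y_j\Big(\frac{\phi(y_j)}{y_j}-\frac{\phi(\bar y_j)}{\bar y_j}\Big)\le C\eta_j,\qquad C:=\phi'(y_T)-\frac{\phi(y_T)}{y_T}.
$$
We show that $C\le B/15$. Put $q:=1/y_T\in(0,1)$ and $Q:=(y_T-1)\phi''(y_T)$. Since $\phi''$ is non-decreasing, $\phi'(y_T)=pQ$ for some $p\in[0,1]$, and $\phi'(y_T)^2\le2\phi''(y_T)\phi(y_T)$. Hence
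$$
C\le Q\big(p-\tfrac12p^2(1-q)\big).
$$
On the other hand,
$$
T^4y_T^2(6-4q)=T^4(\csc^2)''(T)=6T^4\sum_{l\in\Z}(T+l\pi)^{-4}\ge6,
$$
so \eqref{fsecond} gives
$$
B\ge Q\Big(6p+\frac{12}{3-2q}\Big)\ge Q(6p+3+6q).
$$
The inequality $15\big(p-\frac12p^2(1-q)\big)\le6p+3+6q$ is affine in $q$, and it holds for $q=0$ and for $q=1$. This proves that $C\le B/15$. Combining this with \eqref{loss12} and \eqref{Dbound}, we obtain
\begin{equation}\label{loss}
\sum_jf_0(\theta_j)\le f_0^*+\big(0.0102+\tfrac1{15}\big)B\eta'\le f_0^*+0.241\,BD.
\end{equation}

Adding \eqref{gain} and \eqref{loss} gives
$$
\sum_jf(\theta_j)\le f^*-0.009\,BD.
$$
So \eqref{hyp} is an equality and $BD=0$. If $\phi''>0$ on $(1,\infty)$, then $B>0$ by \eqref{fsecond}. In that case $D=0$, so $\theta_1=\delta$, and $\omega_n$ is a regular fan by \eqref{zone}.

Finally, $M^\phi(\omega_n)\le U^\phi(\omega_n;u)$, and the right side of \eqref{mainineq} is the polarization of a regular fan. Hence regular fans attain $M^\phi_{n,d}$, and any configuration that attains it gives equality in \eqref{mainineq}. The theorem is proved. \hfill$\Box$

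\begin{thebibliography}{99}

\bibitem{A} G. Ambrus, Analytic and Probabilistic Problems in Discrete Geometry, Ph.D. Thesis, University College London, 2009.

\bibitem{A2} G. Ambrus, Isotropic decompositions via inverse eigenvectors, arXiv:2607.26048 (2026).

\bibitem{A3} G. Ambrus, An elementary solution of the polarization problem, arXiv:2609.31124 (2026).

\bibitem{ABE} G. Ambrus, K. Ball, and T. Erd\'elyi, Chebyshev constants for the unit circle, {\em Bull. London Math. Soc.} {\bf 45} (2013), 236--248.

\bibitem{ES} T. Erd\'elyi and E.B. Saff, Riesz polarization inequalities in higher dimensions, {\em J. Approx. Theory} {\bf 171} (2013), 128--147.

\bibitem{FT} L. Fejes T\'oth, Exploring a planet, {\em Amer. Math. Monthly} {\bf 80} (1973), 1043--1044.

\bibitem{GOP} D. Galicer, O. Ortega-Moreno, and D. Pinasco, Strong polarization and entropy, arXiv:2606.02567 (2026).

\bibitem{GH} P. Griffiths and J. Harris, {\em Principles of Algebraic Geometry}, Wiley, New York, 1994.

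\bibitem{HKS} D.P. Hardin, A.P. Kendall, and E.B. Saff, Polarization optimality of equally spaced points on the circle for discrete potentials, {\em Discrete Comput. Geom.} {\bf 50} (2013), 236--243.

\bibitem{JP} Z. Jiang and A. Polyanskii, Proof of L\'aszl\'o Fejes T\'oth's zone conjecture, {\em Geom. Funct. Anal.} {\bf 27} (2017), 1367--1377.

\bibitem{MOA} A.W. Marshall, I. Olkin, and B.C. Arnold, {\em Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, New York, 2011.

\bibitem{MO1} \'A.D. Mart\'inez and O. Ortega-Moreno, Polarization problems and Coxeter systems, arXiv:2605.28744 (2026).

\bibitem{MO2} \'A.D. Mart\'inez and O. Ortega-Moreno, Aomoto interpolation and Coxeter systems, arXiv:2607.24566 (2026).

\bibitem{O} O. Ortega-Moreno, An optimal plank theorem, {\em Proc. Amer. Math. Soc.} {\bf 149} (2021), 1225--1237.

\bibitem{OG} F. Ouimet and D. Greaves, A proof of the strong Gaussian product inequality conjecture, arXiv:2609.20234 (2026).

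\bibitem{SSV} R.L. Schilling, R. Song, and Z. Vondra\v cek, {\em Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{Z} Y. Zhao, Exploring a planet, revisited, {\em Amer. Math. Monthly} {\bf 129} (2022), 678--680.

\end{thebibliography}
\end{document}
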